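\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The sum of two i.i.d.\ log-concave random vectors can have more
entropy than their difference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Brunn--Minkowski inequality, the sum $K+K$ of a convex body with
itself never has more volume than the difference $K-K$. The entropic
counterpart of this fact is shown to be false. There are i.i.d.\ real
random variables, log-concave and arbitrarily close to normal, whose sum
has more entropy than their difference. For uniform distributions on
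convex bodies the excess can be proportional to the dimension. More
generally, we find all the inequalities between the R\'enyi entropies of
two signed sums of the same i.i.d.\ log-concave summands. A sum and a
difference can be compared exactly when the order is $0$, an integer at
least $2$, or $\infty$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X$ be a random vector in $\R^n$ with density $f$. For
$p\in(0,1)\cup(1,\infty)$, its R\'enyi entropy of order $p$ is
\[
h_p(X)=\frac{1}{1-p}\log\int_{\R^n}f^p .
\]
The limiting cases are $h_0(X)=\log|\{f>0\}|$, where $|\cdot|$ is volume,
the Shannon entropy $h_1(X)=h(X)=-\int f\log f$, and
$h_\infty(X)=-\log\|f\|_\infty$. We call $X$ and $f$ log-concave if
$f=e^{-V}$ with $V:\R^n\to(-\infty,\infty]$ convex. Throughout, $Y$ is an
independent copy of $X$. The question that we settle is whether
log-concavity implies
\begin{equation}\label{question}
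h(X+Y)\le h(X-Y).
\end{equation}

Some assumption is certainly needed. Lapidoth and Pete \cite{LP} showed
that the two entropies can be arbitrarily far apart, and sets with more
sums than differences lead to discrete distributions for which the sum has
the larger entropy (see \cite{ALM}). What holds in general is that the two
increments over $h(X)$ differ by at most a factor of $2$ \cite{KM}.

Convexity removes these examples at the level of sets. For a convex body
$K\subset\R^n$,
\begin{equation}\label{sets}
|K+K|\le|K-K|\le\binom{2n}{n}|K| ,
\end{equation}
by the Brunn--Minkowski and Rogers--Shephard \cite{RS} inequalities. The
entropic form of the second inequality,
\[
h(X-Y)\le h(X)+n\log2 ,
\]
was conjectured for log-concave $X$ in \cite{MK,MT}. It was recently proved
by Han, Zhan, Zhou and Zhu; see \cite{Pan} for an account and another
proof. Inequality \eqref{question} is the entropic form of the first.

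The known results point in the direction of \eqref{question}. On the line,
the largest possible value of $h(X+Y)-h(X)$ is Euler's constant \cite{KD},
which is less than the value $\log2$ for the difference. In $\R^n$, Fu and
Li \cite{FL} bound this increment by $(\log2-0.038)n$. Moreover, the
inequality $h_p(X+Y)\le h_p(X-Y)$ holds at $p=0$ by \eqref{sets}, and it is
an identity at $p=2$. That identity is what allows \cite{FL} to carry a
sharp bound for differences over to sums. We have not seen
\eqref{question} recorded as a conjecture, but these results leave it
undecided, even for $n=1$. It turns out to be false.

\begin{thm}\label{thm:line}
Let $X$ have density proportional to
\[
e^{-x^2/2}\Big(1+\frac{2\cos\lambda x-2\sin3\lambda x}{\lambda^3}\Big),
\qquad x\in\R .
\]
For all large $\lambda$ this density is log-concave, and as
$\lambda\to\infty$,
\[
h(X+Y)-h(X-Y)=\tfrac43\lambda^{-24}+O(\lambda^{-30}).
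\]
\end{thm}

One might still expect \eqref{question} for uniform distributions on convex
bodies, which are the setting of \eqref{sets}. It fails there too, and so
does every comparison at a non-integer order.

\begin{thm}\label{thm:bodies}
Let $0<p<\infty$ with $p\notin\{2,3,\dots\}$. There is $c_p>0$ such that,
for all large $n$, some convex body in $\R^n$ satisfies
\[
h_p(U+U')\ge h_p(U-U')+c_pn ,
\]
where $U,U'$ are independent and uniform on the body. For all large $n$,
some other convex body satisfies
\[
h_p(U+U')\le h_p(U-U')-c_pn .
\]
\end{thm}

For Shannon entropy, the linear growth in the first inequality cannot be
improved. Indeed, the Cover--Zhang bound $h(X+Y)\le h(X)+n\log2$
\cite{CZ} and the entropy power inequality give
\begin{equation}\label{upper}
h(X+Y)-h(X-Y)\le\frac n2\log2
\end{equation}
for every log-concave $X$.

The same questions can be asked for any number of summands. Fix $k\ge2$,
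let $X_1,\dots,X_k$ be independent copies of $X$, and put
\[
S_r=\sigma_1X_1+\dots+\sigma_kX_k ,
\]
where the signs $\sigma_j=\pm1$ add up to $r$. Changing all the signs does
not affect entropy. We therefore call $r$ \emph{admissible} if
$0\le r\le k$ and $k-r$ is even. When $k=2$, $S_2$ is the sum and $S_0$ is
the difference.

\begin{thm}\label{thm:all}
Let $r\ne s$ be admissible, and let $p\in[0,\infty]$. The inequality
\begin{equation}\label{general}
h_p(S_r)\le h_p(S_s)
\end{equation}
holds for all log-concave $X$ in all dimensions if and only if one of the
following conditions is met:
\begin{enumerate}
\item[(i)] $p=0$ and $r>s$;
\item[(ii)] $p=2$;
\item[(iii)] $p\in\{3,4,\dots\}\cup\{\infty\}$ and $r=0$.
\end{enumerate}
In every other case with $p>0$, \eqref{general} fails on the line for a
smooth density $e^{-V}$ with $\|V''-1\|_\infty$ as small as we please.
\end{thm}

In particular, no two essentially different choices of signs can be ordered
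by Shannon entropy.

The counterexamples combine two earlier ideas. The first is that a rapid
periodic perturbation of the normal density stays log-concave if its
amplitude is small enough. Luo \cite{Luo} used such perturbations to
disprove the entropy concavity conjecture of Ball, Nayar and Tkocz. His
examples are symmetric, so they do not distinguish sums from differences.
The second is the failure of the Hardy--Littlewood majorant property
\cite{HL,Boas}: aligning the phases of Fourier coefficients need not
increase an $L^p$ norm unless $p$ is an even integer. A difference has
aligned phases, while a sum need not. Since we deal with positive
functions, the exceptional exponents here are all the integers rather than
only the even ones.

The note is organized as follows. Section~\ref{sec:true} proves the valid
cases of \eqref{general}. Section~\ref{sec:circle} contains a computation
on the circle, which is moved to the line in Section~\ref{sec:line} to give
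Theorems~\ref{thm:line} and \ref{thm:all}. Theorem~\ref{thm:bodies} is
proved in Section~\ref{sec:bodies}. Section~\ref{sec:appl} gives two
applications, and Section~\ref{sec:disc} lists some open questions.

\section{The orders at which signs can be compared}
\label{sec:true}

The positive part of Theorem~\ref{thm:all} rests on standard arguments.

\begin{prop}\label{prop:true}
Inequality \eqref{general} holds in cases (i), (ii) and (iii). If $p=0$ and
$r<s$, it fails for the uniform distribution on a triangle.
\end{prop}

\begin{proof}
Let $K$ be the support of $X$, which is convex. Then
\[
h_0(S_r)=\log|aK-bK|,\qquad a=\frac{k+r}2,\quad b=\frac{k-r}2 .
\]
If $K$ is unbounded, both sides of \eqref{general} are infinite. Otherwise
the function $t\mapsto|tK-(k-t)K|^{1/n}$ is concave on $[0,k]$ by the
Brunn--Minkowski inequality, and it is symmetric about $k/2$. It is
therefore non-increasing on $[k/2,k]$, which gives (i). For a triangle,
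\[
|aK-bK|=(a^2+4ab+b^2)|K|=\tfrac12(3k^2-r^2)|K| ,
\]
and this is strictly decreasing in $r$.

Let $F_r$ be the density of $S_r$. Its Fourier transform satisfies
\[
|\widehat F_r|=|\widehat f|^k ,
\]
so (ii) follows from Plancherel's formula. A log-concave density is
bounded, so $\widehat f\in L^2$ and $\widehat F_r\in L^1\cap L^\infty$. For
an integer $p\ge2$, the integral $\int F_r^p$ is therefore
$(2\pi)^{-n(p-1)}$ times the $p$-fold convolution of $\widehat F_r$ at the
origin. When $k$ is even, $\widehat F_0=|\widehat f|^k$, and hence
$\int F_s^p\le\int F_0^p$. This is (iii) for finite $p$. The case
$p=\infty$ follows by letting $p\to\infty$.
\end{proof}

\section{Two frequencies on the circle}
\label{sec:circle}

Write $\langle v\rangle$ for the mean of a $2\pi$-periodic function $v$.
If $v>0$ and $\langle v\rangle=1$, its entropies are
\[
H_p(v)=\frac{\log\langle v^p\rangle}{1-p}\quad(p\ne1),\qquad
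H_1(v)=-\langle v\log v\rangle .
\]
Fix an integer $m\ge2$, and consider the densities
\begin{equation}\label{v}
v_{\delta,\psi}(\theta)=1+2\delta\cos\theta+2\delta\cos(m\theta+\psi),
\end{equation}
where $0<\delta\le1/8$. Put
\[
\kappa_m(p)=\frac{p\,(p-2)(p-3)\cdots(p-m)}{m!} .
\]

\begin{lem}\label{lem:circle}
For fixed $p\in(0,\infty)$, $\psi$ and $\psi'$, as $\delta\to0$,
\begin{multline*}
H_p(v_{\delta,\psi})-H_p(v_{\delta,\psi'})\\
=2\kappa_m(p)(\cos\psi'-\cos\psi)\,\delta^{m+1}+O(\delta^{m+2}).
\end{multline*}
\end{lem}

\begin{proof}
With $z=e^{i\theta}$ and $w=e^{i\psi}$,
\[
(v_{\delta,\psi}-1)^j
=\delta^j\big(z+z^{-1}+wz^m+w^{-1}z^{-m}\big)^j .
\]
The mean of this function is its constant term in $z$. Consider a monomial
in the expansion in which $w$ has exponent $q\ne0$ and $z$ has exponent
$0$. It contains at least $|q|$ factors $(wz^m)^{\pm1}$ and at least $m|q|$
factors $z^{\pm1}$. Thus the mean does not depend on $\psi$ when $j\le m$.
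When $j=m+1$, the part that depends on $\psi$ is
\[
(m+1)(w+w^{-1})\,\delta^{m+1}.
\]
By Taylor's formula, any function $\Phi$ that is smooth near $1$ therefore
satisfies
\begin{multline}\label{taylor}
\langle\Phi(v_{\delta,\psi})\rangle-\langle\Phi(v_{\delta,\psi'})\rangle\\
=\frac{2\Phi^{(m+1)}(1)}{m!}(\cos\psi-\cos\psi')\,\delta^{m+1}
+O(\delta^{m+2}).
\end{multline}

For $p\ne1$, take $\Phi(t)=t^p$. Then
$\Phi^{(m+1)}(1)/m!=(p-1)\kappa_m(p)$. Both means in \eqref{taylor} are
$1+O(\delta^2)$, so the same expansion holds for the difference of their
logarithms. Dividing by $1-p$ gives the claim.

For $p=1$, take $\Phi(t)=-t\log t$. Then
$\Phi^{(m+1)}(1)/m!=(-1)^m/m=-\kappa_m(1)$, and \eqref{taylor} is the
claim.
\end{proof}

The special role of the integers is now visible. If $p\ge2$ is an integer,
then $\kappa_m(p)\ge0$ for every $m$. For any other $p>0$, $\kappa_m(p)$
never vanishes, and its sign alternates once $m>p$.

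\section{Oscillating perturbations of the normal density}
\label{sec:line}

Let $\gamma_t$ be the centered normal density on $\R$ with variance $t$.
Fix $m\ge2$ and a phase $\varphi$. For large $\lambda$, put
\[
\eps=\lambda^{-3},\qquad \delta=\eps^k,\qquad u=v_{\eps,\varphi},
\]
and let $X$ have the density
\begin{equation}\label{f}
f(x)=\frac1Z\,\gamma_1(x)\,u(\lambda x),
\end{equation}
where $Z$ is the normalizing constant. In this section, implied constants
may depend on $k$, $m$ and $p$.

Since $u\ge1/2$ and $|u'|+|u''|=O(\eps)$, the potential $V=-\log f$
satisfies
\begin{equation}\label{convex}
\|V''-1\|_\infty=O(\eps\lambda^2)=O(1/\lambda).
\end{equation}
In particular, $f$ is log-concave for large $\lambda$. Computing the
Gaussian integrals of $e^{ij\lambda x}$, we also find that
\begin{equation}\label{moments}
|Z-1|+|\E X|+|\E X^2-1|=O(e^{-\lambda^2/4}).
\end{equation}

The next lemma says that the density of a signed sum has the same form as
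\eqref{f}, with the phase multiplied by $r$.

\begin{lem}\label{lem:density}
Uniformly in $t\in\R$, the density of $S_r$ satisfies
\[
\frac{F_r(t)}{\gamma_k(t)}
=v_{\delta,r\varphi}(\lambda t)+O(e^{-\lambda^2/4}).
\]
\end{lem}

\begin{proof}
Let $G_1,\dots,G_k$ be independent standard normal variables. Given
$\sum_j\sigma_jG_j=t$, the vector $(\sigma_jG_j)_j$ is distributed as
$(t/k+W_j)_j$, where $W$ is a standard normal vector in the hyperplane
$\sum_jw_j=0$. Hence
\[
\frac{F_r(t)}{\gamma_k(t)}
=Z^{-k}\,\E\prod_{j=1}^ku\big(\sigma_j\lambda(t/k+W_j)\big).
\]
Write $u(\theta)=\sum_bc_be^{ib\theta}$. The non-zero coefficients are
\[
c_0=1,\qquad c_{\pm1}=\eps,\qquad c_{\pm m}=\eps e^{\pm i\varphi}.
\]
For $b\in\Z^k$, let $\bar b$ be the average of its entries. The
expectation above equals
\[
\sum_{b\in\Z^k}\Big(\prod_{j=1}^kc_{\sigma_jb_j}\Big)
e^{i\lambda\bar bt}
\exp\Big(-\frac{\lambda^2}2\sum_{j=1}^k(b_j-\bar b)^2\Big).
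\]
The terms with $b_1=\dots=b_k$ add up to
$v_{\delta,r\varphi}(\lambda t)$. In every other term, two of the integers
$b_j$ differ, so that $\sum_j(b_j-\bar b)^2\ge1/2$. These terms contribute
at most $(1+4\eps)^ke^{-\lambda^2/4}$ in absolute value. It remains to use
\eqref{moments} for $Z$.
\end{proof}

\begin{prop}\label{prop:expansion}
Let $X$ have the density \eqref{f}, and put
$D=\cos s\varphi-\cos r\varphi$. As $\lambda\to\infty$,
\begin{equation}\label{exp-p}
h_p(S_r)-h_p(S_s)=2\kappa_m(p)D\,\delta^{m+1}+O(\delta^{m+2})
\end{equation}
for $0<p<\infty$, and
\begin{equation}\label{exp-inf}
h_\infty(S_r)-h_\infty(S_s)=2D\delta+o(\delta).
\end{equation}
\end{prop}

\begin{proof}
If $\Psi$ is smooth and $2\pi$-periodic, integrating its Fourier series
term by term gives
\begin{equation}\label{average}
\Big|\int\gamma_\tau(t)\Psi(\lambda t)\,dt-\langle\Psi\rangle\Big|
\le2\|\Psi\|_\infty\sum_{j\ge1}e^{-\tau j^2\lambda^2/2}.
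\end{equation}
Write $v=v_{\delta,r\varphi}$ and $w=F_r/\gamma_k$. For large $\lambda$,
both functions take their values in $[1/2,3/2]$.

Suppose that $p\ne1$. The function $\gamma_k^p$ is a multiple of
$\gamma_{k/p}$. By Lemma~\ref{lem:density} and \eqref{average} with
$\Psi=v^p$, there is $c>0$ such that
\[
\int F_r^p
=\big(\langle v^p\rangle+O(e^{-c\lambda^2})\big)\int\gamma_k^p .
\]
For $p=1$ we have
\[
h(S_r)=\frac12\log(2\pi k)+\frac{\E S_r^2}{2k}-\int\gamma_k\,w\log w .
\]
Here $\E S_r^2=k+O(e^{-\lambda^2/4})$ by \eqref{moments}. The last integral
is $\langle v\log v\rangle+O(e^{-c\lambda^2})$, again by
Lemma~\ref{lem:density} and \eqref{average}. So for all $0<p<\infty$,
\[
h_p(S_r)=h_p(\gamma_k)+H_p(v_{\delta,r\varphi})+O(e^{-c\lambda^2}).
\]
Since $\delta=\lambda^{-3k}$, the error is smaller than every power of
$\delta$. Now \eqref{exp-p} follows from Lemma~\ref{lem:circle}.

For $p=\infty$, note that $v(\lambda t)\le v(0)e^{C\delta\lambda|t|}$ for
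some constant $C$. Therefore
\[
v(0)\le\sup_te^{-t^2/(2k)}v(\lambda t)
\le v(0)\,e^{kC^2\delta^2\lambda^2/2}.
\]
We have $\delta^2\lambda^2=o(\delta)$ and
$v(0)=1+2\delta(1+\cos r\varphi)$. By Lemma~\ref{lem:density},
\[
h_\infty(S_r)=h_\infty(\gamma_k)-2\delta(1+\cos r\varphi)+o(\delta),
\]
which gives \eqref{exp-inf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Take $k=2$, $m=3$ and $\varphi=\pi/2$. Then \eqref{f} is the density in the
theorem, and it is log-concave by \eqref{convex}. With $r=2$ and $s=0$ we
have $D=2$. Since $\kappa_3(1)=1/3$ and $\delta=\lambda^{-6}$, the claim is
\eqref{exp-p}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Proposition~\ref{prop:true} and \eqref{convex}, it is enough to choose
$m$ and $\varphi$, in each remaining case with $p>0$, so that the leading
term in Proposition~\ref{prop:expansion} is positive. Because $r$ and $s$
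are distinct and non-negative, $D$ is not identically zero as a function of
$\varphi$.

Suppose first that $p<\infty$ and $p\notin\{2,3,\dots\}$. Choose $\varphi$
with $D\ne0$. As $m$ varies, $\kappa_m(p)$ takes both signs, so we can
choose $m$ with $\kappa_m(p)D>0$.

Suppose next that $p\in\{3,4,\dots\}\cup\{\infty\}$ and $r\ge1$. The mean
of $D$ over $\varphi\in[0,2\pi]$ is $0$ if $s\ge1$, and $1$ if $s=0$. In
both cases $D>0$ for some $\varphi$. Take $m=2$. If $p$ is finite, then
$\kappa_2(p)=p(p-2)/2>0$ and \eqref{exp-p} applies. If $p=\infty$, use
\eqref{exp-inf}.
\end{proof}

\section{From densities to convex bodies}
\label{sec:bodies}

To prove Theorem~\ref{thm:bodies}, we take a high tensor power of a
one-dimensional example and replace it by the uniform distribution on one
of its level sets. Reductions of this kind are due to Fu and Li
\cite[Section 2]{FL} and to Pandis \cite[Lemma 2.1]{Pan}. We give proofs of
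the two versions that we need, since the same body has to serve for both
the sum and the difference.

For a density $f$, write
\[
\Delta_p(f)=h_p(X+Y)-h_p(X-Y),
\]
and write $\Delta_p(K)$ when $f$ is uniform on $K$. Note that
$\Delta_p(f^{\otimes n})=n\Delta_p(f)$.

\subsection{Shannon entropy}

We use the concentration of information of Bobkov and Madiman \cite{BM},
in the sharp form given in \cite{FMW}. If $X$ has a log-concave density $f$
on $\R^n$ and $\xi=-\log f(X)-h(f)$, then $\E\xi^2\le n$ and
\[
\log\E e^{t\xi}\le n\big(-t-\log(1-t)\big),\qquad t<1 .
\]
In particular,
\begin{equation}\label{mgf}
\E e^{t\xi}\le e^{nt^2},\qquad|t|\le1/2 .
\end{equation}

\begin{lem}\label{lem:dominated}
Let $f$ be a log-concave density on $\R^n$. Let $q$ be a density with
$q\le e^Lf$, where $0<L\le n/4$. Then
\[
|h(q)-h(f)|\le\tfrac52\sqrt{nL}.
\]
\end{lem}

\begin{proof}
Put $\mu=-\int q\log f-h(f)$. By Jensen's inequality, the bound on $q$, and
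\eqref{mgf}, we have $e^{t\mu}\le e^{L+nt^2}$ for $|t|\le1/2$. The choices
$t=\pm\sqrt{L/n}$ give $|\mu|\le2\sqrt{nL}$. Finally,
\[
h(q)-h(f)=\mu-\int q\log(q/f),
\]
and the last integral lies between $0$ and $L\le\frac12\sqrt{nL}$.
\end{proof}

\begin{prop}\label{prop:shannon}
Let $n\ge1600$, and let $f$ be a log-concave density on $\R^n$. There is a
convex body $K\subset\R^n$ with
\[
|\Delta_1(K)-\Delta_1(f)|\le16\,n^{3/4}.
\]
\end{prop}

\begin{proof}
Let $K$ be the closure of the convex set
$\{f\ge e^{-h(f)-2\sqrt n}\}$. By Chebyshev's inequality, the event
$|\xi|\le2\sqrt n$ has probability at least $3/4$. On this event, $X\in K$
and $f(X)\le e^{-h(f)+2\sqrt n}$. Hence
$|K|\ge\frac34e^{h(f)-2\sqrt n}$. The volume of $K$ is also finite, so $K$
is a convex body. Almost everywhere,
\[
\frac{\one_K}{|K|}\le\frac43e^{4\sqrt n}f\le e^{5\sqrt n}f .
\]
It follows that the density of $U\pm U'$ is at most $e^{10\sqrt n}$ times
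that of $X\pm Y$. The latter is log-concave by Pr\'ekopa's theorem
\cite{Pre}. Applying Lemma~\ref{lem:dominated} with $L=10\sqrt n\le n/4$,
once for each sign, gives the bound $5\sqrt{10}\,n^{3/4}\le16\,n^{3/4}$.
\end{proof}

\subsection{The other orders}

\begin{prop}\label{prop:renyi}
Let $0<p<\infty$ with $p\ne1$, and let $f$ be a continuous, positive,
log-concave density on $\R$. For each $n\ge2$ and each $\eta\in\{-1,1\}$,
there is a convex body $K\subset\R^n$ with
\[
\eta\,\Delta_p(K)\ge\eta\,n\Delta_p(f)-C_p\log n ,
\]
where $C_p$ depends only on $p$.
\end{prop}

\begin{proof}
Translate $f$ so that its mode is at $0$, and write
$f^{\otimes n}=f(0)^ng$ with $g=e^{-V}$. Then $V$ is convex and
$V\ge V(0)=0$. For $a>0$, let $K_a$ be the convex body $\{V\le a\}$. With
$g_\pm(x)=g(\pm x)$, define
\begin{align*}
I_\pm&=\int(g*g_\pm)^p,\\
\Phi_\pm(a,b)&=\int(\one_{K_a}*\one_{\pm K_b})^p,\\
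M_\pm&=\sup_{a>0}\,e^{-2pa}\,\Phi_\pm(a,a).
\end{align*}
We claim that, for some $C$ depending only on $p$,
\begin{equation}\label{sandwich}
M_\pm\le I_\pm\le Cn^{2\max(1,p)}M_\pm .
\end{equation}
The first inequality holds because $g\ge e^{-a}\one_{K_a}$. We drop the
subscript $\pm$ while proving the second.

The function $\one_{K_a}(x)\one_{\pm K_b}(z-x)$ is log-concave in
$(x,z,a,b)$. Two applications of Pr\'ekopa's theorem show that $\Phi$ is
log-concave. It is also symmetric in $a$ and $b$, so
\[
\Phi(a,b)\le\Phi\Big(\frac{a+b}2,\frac{a+b}2\Big).
\]
Let $T=n(1+p)/p$. For $a\ge T$, convexity of $V$ gives
$K_a\subset(a/T)K_T$. Hence
\[
\Phi(a,a)\le(a/T)^{n(1+p)}\Phi(T,T)\le e^{p(a-T)}\Phi(T,T).
\]
Combining these two facts, we get for all $a,b>0$
\begin{equation}\label{decay}
e^{-p(a+b)}\Phi(a,b)\le M\,\omega(a,b)^p,
\end{equation}
where $\omega(a,b)=\exp\big(-(\frac{a+b}2-T)_+\big)$.

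Now $g\le\sum_{j\ge1}e^{1-j}\one_{K_j}$. If $p>1$, Minkowski's inequality
and \eqref{decay} give
\[
I^{1/p}\le e^2M^{1/p}\sum_{i,j\ge1}\omega(i,j).
\]
If $p<1$, subadditivity of $t\mapsto t^p$ gives
\[
I\le e^{2p}M\sum_{i,j\ge1}\omega(i,j)^p .
\]
Both sums are at most $n^2$ times a constant depending on $p$. This proves
\eqref{sandwich}.

To finish, observe that
\begin{align*}
(1-p)\,n\Delta_p(f)&=\log\frac{I_+}{I_-},\\
(1-p)\,\Delta_p(K_a)&=\log\frac{\Phi_+(a,a)}{\Phi_-(a,a)} .
\end{align*}
If $\eta(1-p)>0$, choose $a$ with $e^{-2pa}\Phi_+(a,a)\ge M_+/2$. By
\eqref{sandwich},
\[
\frac{\Phi_+(a,a)}{\Phi_-(a,a)}\ge\frac{M_+}{2M_-}
\ge\frac{I_+}{2Cn^{2\max(1,p)}I_-},
\]
so $K=K_a$ has the required property. If $\eta(1-p)<0$, exchange the roles
of the two signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bodies}]
Apply Theorem~\ref{thm:all} with $k=2$, once with $(r,s)=(2,0)$ and once
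with $(r,s)=(0,2)$. This gives smooth, positive, log-concave densities
$f_1,f_2$ on $\R$ with $\Delta_p(f_1)>0>\Delta_p(f_2)$. If $p=1$, apply
Proposition~\ref{prop:shannon} to $f_1^{\otimes n}$ and $f_2^{\otimes n}$.
If $p\ne1$, apply Proposition~\ref{prop:renyi} to $f_1$ with $\eta=1$ and
to $f_2$ with $\eta=-1$. In both cases the error is $o(n)$. The theorem
therefore holds with $c_p=\frac12\min\{\Delta_p(f_1),-\Delta_p(f_2)\}$.
\end{proof}

\section{Applications}
\label{sec:appl}

\subsection{Doubling and difference constants}

The increments $h(X+Y)-h(X)$ and $h(X-Y)-h(X)$ are, up to normalization,
the logarithms of the entropic doubling and difference constants of
\cite{KM,MK}. For a convex body, the doubling constant in the sense of
volume is at most the difference constant. The entropic constants behave
differently.

\begin{cor}
There is $c>0$ such that, for all large $n$, the uniform distribution on
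some convex body in $\R^n$ satisfies
\[
h(U+U')-h(U)\ge(1+c)\big(h(U-U')-h(U)\big).
\]
\end{cor}

\begin{proof}
Take the first body in Theorem~\ref{thm:bodies} with $p=1$. The entropic
Rogers--Shephard inequality \cite[Theorem 2.3]{Pan} says that
$h(U-U')-h(U)\le n\log2$. So the claim holds with $c=c_1/\log2$.
\end{proof}

\subsection{Integer-valued random variables}

A positive sequence $(q_j)_{j\in\Z}$ is log-concave if
$q_j^2\ge q_{j-1}q_{j+1}$ for all $j$. Let $H$ denote discrete Shannon
entropy. The discrete phenomenon of more sums than differences survives
under this shape constraint as well.

\begin{cor}
There are i.i.d.\ integer-valued random variables with a log-concave
probability mass function for which $H(X+Y)>H(X-Y)$.
\end{cor}

\begin{proof}
Fix a log-concave density $f$ from Theorem~\ref{thm:line} with
$\Delta_1(f)>0$. Let $X_N$ and $Y_N$ be independent, with mass function
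proportional to $f(j/N)$. This mass function is log-concave. Define the
step densities
\[
F_N^\pm(t)=N\,\mathbf P\{X_N\pm Y_N=\lfloor Nt\rfloor\},
\]
so that $h(F_N^\pm)=H(X_N\pm Y_N)-\log N$.

Up to a factor tending to $1$, $F_N^\pm$ is a Riemann sum for the density
of $X\pm Y$, and it converges to that density pointwise. Since $f$ is
bounded by a multiple of $\gamma_1$, we have $F_N^\pm(t)\le Ce^{-t^2/8}$
with $C$ independent of $N$. As $|x\log x|\le\sqrt x+x^2$ for $x\ge0$,
dominated convergence gives $h(F_N^\pm)\to h(X\pm Y)$. Thus
\[
H(X_N+Y_N)-H(X_N-Y_N)\longrightarrow\Delta_1(f)>0 .\qedhere
\]
\end{proof}

\section{Discussion}
\label{sec:disc}

Theorem~\ref{thm:all} shows that log-concavity adds nothing to Fourier
analysis when signed sums are compared at a positive order. The only valid
inequalities are those of cases (ii) and (iii), and these hold for every
bounded density. Convexity matters only at order $0$.

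Our examples lie near the normal distribution, far from the exponential
distribution. They therefore have no bearing on the conjecture that the
exponential distribution maximizes $h(X+Y)-h(X)$ in every dimension. That
conjecture remains open for $n\ge2$ (see \cite{KD,FL}).

We end with three questions. The first concerns the supremum of
$\Delta_1(f)/n$ over all log-concave densities in all dimensions. By
Theorem~\ref{thm:line} and \eqref{upper} it lies in $(0,\frac12\log2]$, and
by Proposition~\ref{prop:shannon} it is the same for convex bodies. We do
not know its value, and our lower bound is very small. Second,
Theorem~\ref{thm:bodies} needs a large dimension, and it would be
interesting to know whether \eqref{question} holds for planar convex
bodies. Third, we do not know whether \eqref{question} holds for decreasing
log-concave densities on a half-line.

\end{document}
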